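\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\id}{\mathrm{id}}

\title{A Classification of Projective Light Condensed Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the projective light condensed abelian groups: each is a direct sum of copies of $\ZZ$ and of the group that corepresents null sequences. Such a group is internally projective exactly when it is countably generated. Once test spaces of uncountable weight are admitted, only discrete groups remain internally projective.
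\end{abstract}

\tableofcontents

\section{Introduction}

Much of Clausen and Scholze's light condensed mathematics rests on one object. Let $\Ninf=\NN\cup\{\infty\}$ be the convergent sequence, and let
\[
  P=\ZZ[\Ninf]/\ZZ[\infty],
\]
so that a map $P\to M$ is a null sequence in $M$. Although $\Ninf$ has covers that do not split, $P$ is projective. It is even internally projective, meaning that $\iHom(P,-)$ is exact, and this is the starting point for the solid and gaseous theories \cite{CS23,RC26}.

The usual generator of the category, the free group on the Cantor set, is not projective \cite[\S3.1]{BHK26}. This leaves the problem of determining which objects are. The generator might have projective summands unrelated to $P$, or be a quotient of a larger projective. There is also the question of whether every projective is internally projective, as $P$ is.

We settle both questions. Every projective light condensed abelian group has the form
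\[
  \ZZ^{(\lambda)}\oplus P^{(\mu)}
\]
for cardinals $\lambda$ and $\mu$, where the exponents denote direct sums. The internally projective ones are, up to isomorphism and without repetition,
\[
  \ZZ^n\ \ (n\geq 0),\qquad \ZZ^{(\omega)},\qquad P,\qquad P\oplus\ZZ^{(\omega)},\qquad P^{(\omega)}.
\]
The same holds over any principal ideal domain. We also show that the light setting is the only one with such an object as $P$. For sheaves on profinite sets of weight less than $\kappa$, with any $\kappa>\omega_1$, every internally projective module is discrete.

The main step is a counting argument. A section of a free module $\ZZ[K]$ is a continuous family of finitely supported measures on $K$, with a uniform bound on the number of atoms. A section that comes from a projective lifts along every cover of $K$. We build a cover over which any lift gains an atom at each of a chain of nested limits. The chains must therefore have bounded length, and this forces the section to factor through $P$. What remains is a problem about idempotent infinite matrices.

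\paragraph{Related Work.}
The internal projectivity of $P$ is due to Clausen and Scholze \cite[Proposition 3.15]{CS22}, \cite{CS23}. W\"arn \cite{War24} gives a detailed proof and shows that the property is lost on passing to a slice.

The closest earlier work is the appendix to Lecture III of \cite{CS22}. It relates the acyclicity of a profinite set $S$ to the separable injectivity of the Banach space $C(S)$, which is how the Cantor set is ruled out. It also observes that there are ``essentially no'' internally projective objects among all condensed abelian groups. Theorem~\ref{thm:cutoff} gives that observation an exact form for every cutoff above $\omega_1$. We know of no earlier description of the light projectives that are not free on a profinite set.

The classification has a well-known counterpart for Banach spaces. Sobczyk \cite{Sob41} proved that $c_0$ is separably injective. Amir and Baker \cite{Ami64,Bak73} showed that, for $S$ compact metrisable, $C(S)$ is separably injective only when $S$ has finite Cantor--Bendixson rank. Zippin \cite{Zip77} proved that $c_0$ is the only separable infinite-dimensional example, up to isomorphism. Our theorem plays the role of Zippin's. Its proof uses no Banach space theory, and applies equally to coefficients such as $\mathbb{F}_p$.

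Several of the techniques are classical. Lower bounds that grow along iterated derived sets go back to Amir and to Ditor \cite{Dit73}. Almost disjoint families are used as in Whitley's proof that $c_0$ is uncomplemented in $\ell^\infty$ \cite{Whi66}, and covers that separate a diagonal appear in \cite{War24}. The algebraic part uses Pe\l czy\'nski's decomposition method \cite{Pel60}, the Eilenberg swindle as in \cite{Bas63}, and a descending chain of ideals of the kind studied by P\v{r}\'ihoda \cite{Pri10}.

\paragraph{Contributions.}
\begin{itemize}
\item Section~\ref{sec:covers} describes the sections of free modules and constructs the covers that we test them against.
\item Section~\ref{sec:proj} shows that, over any discrete commutative ring, every light projective is a retract of a sum of copies of $P$ (Theorem~\ref{thm:generation}). Over a principal ideal domain it lists the isomorphism types (Theorem~\ref{thm:classification}).
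\item Section~\ref{sec:internal} determines the internally projective light modules (Theorem~\ref{thm:internal}) and treats larger cutoffs (Theorem~\ref{thm:cutoff}).
\item Section~\ref{sec:applications} draws consequences for free modules, topological groups, products and tiny objects, and gives an independence result.
\end{itemize}

\paragraph{Terminology.}
Throughout, $R$ is a nonzero discrete commutative ring. For an uncountable cardinal $\kappa$, a \emph{$\kappa$-condensed module} is a sheaf of $R$-modules on the profinite sets with fewer than $\kappa$ clopen subsets, where the covers are the finite jointly surjective families. \emph{Light} means $\kappa=\omega_1$, so that the test spaces are the metrisable ones. From now on $P$ denotes $R[\Ninf]/R[\infty]$.

For a space $Y$ we put $Y^{(0)}=Y$, and let $Y^{(m+1)}$ be the set of non-isolated points of $Y^{(m)}$. We say that $Y$ has \emph{finite rank} if $Y^{(m)}$ is empty for some $m\in\NN$.

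\section{Sections and Covers}\label{sec:covers}

In this section $\kappa$ is arbitrary unless we say ``light'', and profinite sets are understood to lie in the site. Three routine proofs are postponed to Appendix~\ref{sec:proofs}.

We write a section in $M(T)$ as $T\to M$, and identify it with a map $R[T]\to M$. A map of modules is an epimorphism when every section of its target lifts after restriction along some surjection $T'\to T$. Since covers are finite, $M\mapsto M(T)$ preserves direct sums. Since every cover of the point splits, $M\mapsto M(*)$ is also exact.

We have $\iHom(M,N)(T)=\Hom(M\otimes R[T],N)$. Thus $M$ is internally projective when every map $M\otimes R[T]\to N$ lifts along any given epimorphism $N'\to N$, after restriction along some surjection $T'\to T$. Taking $T=*$ shows that such an $M$ is projective.

The constant sheaf on $M(*)$ is the submodule $M^\delta\subseteq M$ of locally constant sections. We call $M$ \emph{discrete} if $M^\delta=M$. Submodules and quotients of discrete modules are discrete.

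\paragraph{Free Modules.}
By a \emph{measure} on a profinite set $K$ we mean a finite formal sum $\nu=\sum_x r_x[x]$ with $r_x\in R$. Its \emph{atoms} are the points with $r_x\neq0$, and $\|\nu\|$ is the number of atoms. We write $\nu(U)=\sum_{x\in U}r_x$. A measure is determined by its values on clopen sets. The following is a version of \cite[Proposition 2.1]{Sch20}.

\begin{lemma}\label{lem:sections}
The sections $T\to R[K]$ are the functions $g$ from $T$ to measures on $K$ such that
\begin{enumerate}
\item[(a)] $\|g(t)\|$ is bounded, and only finitely many elements of $R$ occur as coefficients;
\item[(b)] for each clopen $U\subseteq K$, the function $t\mapsto g(t)(U)$ is locally constant.
\end{enumerate}
A map $p:K'\to K$ acts by $(p_*h)(t)(U)=h(t)(p^{-1}U)$.
\end{lemma}

A section can fail to be locally constant only by moving its atoms. We record this as follows.

\begin{definition}
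A \emph{sequence of witnesses} for $g:T\to R[K]$ consists of distinct points $t_0,t_1,\ldots$ of $T$ and pairwise disjoint clopen sets $V_0,V_1,\ldots$ of $K$ with $g(t_n)(V_n)\neq0$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:witness}
If $g$ is not constant on any neighbourhood of $t\in T$, then $g$ has a sequence of witnesses. If $T$ is light, it can be chosen with $t_n\to t$.
\end{lemma}

\paragraph{Null Sequences.}
This paragraph concerns light modules. We need one substantial fact about them.

\begin{theorem}[{Clausen--Scholze; see \cite[Theorem 5]{War24}}]\label{thm:CS}
The light condensed abelian group $\ZZ[\Ninf]$ is internally projective.
\end{theorem}

By extension of scalars, $R[\Ninf]$ is an internally projective $R$-module. So is its direct summand $P$.

\begin{lemma}\label{lem:collapse}
Let $Y$ be a light profinite set and $Z\subseteq Y$ a closed subset whose complement is infinite and discrete. Then $R[Y]/R[Z]\cong P$.
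\end{lemma}

\begin{corollary}\label{cor:absorb}
\leavevmode
\begin{enumerate}
\item[(i)] $P\cong R\oplus P\cong P\oplus P\cong P\otimes P$.
\item[(ii)] If $M$ is a retract of $P$, then $M\oplus P\cong P$.
\item[(iii)] If $Y$ is an infinite light profinite set of finite rank, then $R[Y]\cong P$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Lemma~\ref{lem:collapse} to $*\sqcup\Ninf$, to $\Ninf\sqcup\Ninf$ and to $\Ninf\times\Ninf$, each time with $Z=Y^{(1)}$.

For (ii), write $P=M\oplus M'$. By (i) we have $M\otimes P\cong M\oplus(M\otimes P)$. Adding $M'\otimes P$ to both sides gives $P\otimes P\cong M\oplus(P\otimes P)$.

For (iii), the isolated points of $Y$ are dense, so there are infinitely many. Since $P$ is projective, Lemma~\ref{lem:collapse} gives $R[Y]\cong R[Y^{(1)}]\oplus P$. By induction on the rank, $R[Y^{(1)}]$ is $R^n$ or $P$, and (i) applies.
\end{proof}

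\paragraph{Separating Covers.}
Let $V_0,V_1,\ldots$ be pairwise disjoint clopen subsets of $K$. Let $(A_\alpha)_{\alpha\in\Lambda}$ be infinite subsets of $\NN$ with pairwise finite intersections, where $|\Lambda|<\kappa$. The associated \emph{separating cover} $K'\subseteq K\times\{0,1\}^\Lambda$ consists of the pairs $(x,\varepsilon)$ such that
\begin{itemize}
\item if $x\in V_n$, then $\varepsilon_\alpha=1$ exactly when $n\in A_\alpha$;
\item if $\varepsilon_\alpha=\varepsilon_\beta=1$ with $\alpha\neq\beta$, then $x\in V_n$ for some $n\in A_\alpha\cap A_\beta$.
\end{itemize}
Let $p:K'\to K$ be the projection, and let $U_\alpha\subseteq K'$ be the clopen set where $\varepsilon_\alpha=1$.

\begin{lemma}\label{lem:cover}
The map $p$ is a surjection of profinite sets, and $p^{-1}V_n\subseteq U_\alpha$ whenever $n\in A_\alpha$. Moreover:
\begin{enumerate}
\item[(i)] If the $A_\alpha$ are pairwise disjoint, then so are the $U_\alpha$.
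\item[(ii)] If $\Lambda$ is uncountable, then for any countable set of measures on $K'$ there is an $\alpha$ such that each $\nu$ in the set satisfies
\[
  \nu(U_\alpha)=\sum_{n\in A_\alpha}(p_*\nu)(V_n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both defining conditions are closed, the second because $A_\alpha\cap A_\beta$ is finite. Put $O=\bigcup_nV_n$. Over $x\in O$ the first condition determines $\varepsilon$, and this $\varepsilon$ satisfies the second. Over $x\notin O$ we may take $\varepsilon=0$. So $p$ is surjective. The first condition gives
\[
  U_\alpha\cap p^{-1}O=\bigcup_{n\in A_\alpha}p^{-1}V_n.
\]
The second gives (i), and shows that a point outside $p^{-1}O$ lies in at most one $U_\alpha$. For (ii), we may therefore choose $\alpha$ so that $U_\alpha\setminus p^{-1}O$ contains none of the countably many atoms involved.
\end{proof}

\paragraph{An Example.}
Take $K=\Ninf$ and $V_n=\{n\}$, with $A_0$ the even numbers and $A_1$ the odd numbers. In $K'$ these converge to two different points $\infty_0$ and $\infty_1$, so $p$ has no section. The tautological section $x\mapsto[x]$ of $R[K]$ still lifts, by
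\[
  h(\infty)=[\infty_0],\qquad h(2n)=[2n],\qquad h(2n+1)=[2n+1]-[\infty_1]+[\infty_0].
\]
The price is that $h(2n+1)$ has more atoms than its limit. With infinitely many sets $A_j$, every lift pays such a price, however many atoms it has at the limit.

\section{The Projectives}\label{sec:proj}

\begin{definition}
A section $g:S\to R[K]$ is \emph{liftable} if, for every surjection $p:K'\to K$ in the site, there is a section $h:S\to R[K']$ with $p_*h=g$.
\end{definition}

Note that we may not pass to a cover of $S$. The next lemma holds for every $\kappa$. In the rest of the section, everything is light.

\begin{lemma}\label{lem:reduce}
Let $f:S\to M$ be a section of a projective module. There are a profinite set $K$ and maps $a:M\to R[K]$ and $b:R[K]\to M$ such that $baf=f$. The section $af$ is liftable.
\end{lemma}
\begin{proof}
Write $M$ as a retract of a sum $\bigoplus_iR[K_i]$. The section $f$ lies in a finite subsum, which is $R[K]$ for a finite disjoint union $K$ of the $K_i$. Let $a$ be the inclusion of $M$ followed by the projection to $R[K]$, and let $b$ be the restriction of the retraction. Since $M$ is projective, $a$ itself lifts along each epimorphism $R[K']\to R[K]$.
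\end{proof}

\subsection{Generation by Null Sequences}

\begin{proposition}\label{prop:liftable}
Every liftable section $g:S\to R[K]$ factors through a surjection $S\to Y$, where $Y$ is a light profinite set of finite rank.
\end{proposition}
\begin{proof}
Define closed subsets of $S$ by $S_0=S$ and
\[
  S_{m+1}=\{s\in S_m : g|_{S_m}\text{ is not constant on any neighbourhood of }s\}.
\]
We first show that some $S_m$ is empty. Suppose not.

\emph{The cover.} For each pair $d=(s,m)$ with $m\geq1$ and $s\in S_m$, Lemma~\ref{lem:witness} gives witnesses $(s^d_n,V^d_n)$ with $s^d_n\in S_{m-1}$ and $s^d_n\to s$. Call the pairs $(s^d_n,m-1)$ the \emph{children} of $d$. Choose one pair $(s,m)$ with $s\in S_m$ for each $m$, and close this collection under taking children. The result is a countable set $D$.

Fix a partition of $\NN$ into infinitely many infinite sets $A_0,A_1,\ldots$. For each $d=(s,m)\in D$ with $m\geq1$, let $K_d\to K$ be the separating cover given by the $V_n^d$ and the $A_j$. Let $p:K'\to K$ be the fibre product of all the $K_d$ over $K$. It is surjective, and $K'$ is light because $D$ is countable. Choose a lift $h:S\to R[K']$ of $g$.

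\emph{The count.} We claim that every $d=(s,m)\in D$ with $m\geq1$ has a child with
\[
  \|h(s^d_n)\|\geq\|h(s)\|+1.
\]
Pulling back from $K_d$ gives pairwise disjoint clopen sets $U_0,U_1,\ldots$ of $K'$, with $p^{-1}V_n^d\subseteq U_j$ for $n\in A_j$. Let $z_1,\ldots,z_r$ be the atoms of $h(s)$, and choose $j$ so that $U_j$ contains none of them. Choose pairwise disjoint clopen sets $W_i\ni z_i$ that miss $U_j$. For all large $n\in A_j$ we then have
\begin{align*}
  h(s_n^d)(W_i)&=h(s)(W_i)\neq0 &&(1\leq i\leq r),\\
  h(s_n^d)(p^{-1}V_n^d)&=g(s_n^d)(V_n^d)\neq0.
\end{align*}
So $h(s_n^d)$ has an atom in each of $r+1$ disjoint sets, which proves the claim.

Starting from a pair $(s,m)\in D$ and applying the claim $m$ times, we reach a point where $h$ has at least $m$ atoms. As $m$ is arbitrary, this contradicts Lemma~\ref{lem:sections}(a).

\emph{The factorisation.} For each of the countably many clopen sets $U\subseteq K$, the function $s\mapsto g(s)(U)$ is a continuous map to a finite set. Let $q:S\to Y$ be the surjection onto the image of the product of these maps. Then $Y$ is light, and $q(s)=q(s')$ exactly when $g(s)=g(s')$. The function on $Y$ induced by $g$ satisfies (a) and (b), so it is a section.

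It remains to check that $Y^{(m)}\subseteq q(S_m)$, which we do by induction. A point $y\in Y^{(m+1)}$ is a limit of points $q(s_n)\neq y$ with $s_n\in S_m$. Passing to a subsequence, we may assume that $s_n\to s\in S_m$. Then $q(s)=y$ and $g(s_n)\neq g(s)$, so $s\in S_{m+1}$.
\end{proof}

\begin{theorem}\label{thm:generation}
A light condensed $R$-module is projective if and only if it is a retract of a direct sum of copies of $P$. Every section $S\to M$ of such a module factors through a surjection from $S$ onto a light profinite set of finite rank.
\end{theorem}
\begin{proof}
Retracts of sums of copies of $P$ are projective by Theorem~\ref{thm:CS}. Conversely, let $M$ be projective. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:liftable}, each section of $M$ factors through some $Y$ of finite rank, and hence through $R[Y]$. By Corollary~\ref{cor:absorb}, $R[Y]$ is a retract of $P$. So the evaluation map $\bigoplus_{\Hom(P,M)}P\to M$ is an epimorphism, and it splits.
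\end{proof}

\begin{corollary}\label{cor:kaplansky}
The functor $\Hom(P,-)$ is an equivalence from projective light condensed $R$-modules to projective right modules over the ring $\mathrm{End}(P)$. Every projective light condensed $R$-module is a direct sum of retracts of $P^{(\omega)}$.
\end{corollary}
\begin{proof}
The functor preserves direct sums, so it is an equivalence from sums of copies of $P$ to free modules. The two categories in the statement are the idempotent completions of these. The second assertion now follows from Kaplansky's theorem that a projective module over any ring is a direct sum of countably generated modules \cite{Kap58}.
\end{proof}

\subsection{Matrices}

Identify $P$ with the submodule of $R[\Ninf]$ of total mass zero, and drop the coefficient at $\infty$. By Lemma~\ref{lem:sections}, a section of $P$ is then a family of finitely supported vectors, indexed by $\NN$, which satisfies (a) and has locally constant coordinates. We write $\delta_j$ for the basis vectors. A map $P\to M$ is a section $\Ninf\to M$ that vanishes at $\infty$.

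A map between direct sums of copies of $P$ is therefore a matrix, whose columns are the images of the basis vectors. Call the indices belonging to one copy of $P$ a \emph{block}. The matrices that occur are exactly those in which, within each block of columns,
\begin{enumerate}
\item[(1)] there are finitely many distinct entries, and the nonzero ones lie in finitely many blocks of rows;
\item[(2)] the number of nonzero entries in a column is bounded;
\item[(3)] each row has finitely many nonzero entries.
\end{enumerate}
Composition is matrix multiplication.

\begin{definition}
An entry of such a matrix $\varphi$ is \emph{recurrent} if it occurs in infinitely many columns of some one block. The \emph{content} $c(\varphi)$ is the ideal of $R$ generated by the recurrent entries.
\end{definition}

By (1), $c(\varphi)$ is the least ideal that contains the entries of all but finitely many columns in each block.

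\begin{lemma}\label{lem:content}
\leavevmode
\begin{enumerate}
\item[(i)] $c(\psi\varphi)\subseteq c(\psi)\,c(\varphi)$.
\item[(ii)] If $c(\varphi)=0$, then the image of $\varphi$ is discrete.
\item[(iii)] If $c(\varphi)=R$, then $v\varphi u=\id_P$ for some maps $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), fix a block of columns of $\varphi$. It maps into finitely many blocks. In those, all columns of $\psi$ outside a finite set $J$ have entries in $c(\psi)$. By (3), all but finitely many columns of $\varphi$ in our block vanish in the rows $J$ and have entries in $c(\varphi)$. The corresponding columns of $\psi\varphi$ have entries in $c(\psi)c(\varphi)$.

For (ii), $\varphi$ has finitely many nonzero columns in each block. It therefore factors through a direct sum of copies of $R$.

For (iii), write $1=\sum_{i=1}^ka_ir_i$, where $r_i\neq0$ recurs in the block $B_i$. For $n\in\NN$ and $1\leq i\leq k$, choose a column $j(n,i)\in B_i$ that has the entry $r_i$, say in row $\rho(n,i)$. We make the choices one at a time, so that the chosen columns have pairwise disjoint supports. This is possible because, by (3), the finitely many rows already used meet only finitely many columns of $B_i$. Put
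\[
  u(\delta_n)=\sum_{i=1}^ka_i\,\delta_{j(n,i)},\qquad v(\delta_{\rho(n,i)})=\delta_n,
\]
and let $v$ vanish on all other basis vectors. Both matrices satisfy (1)--(3). We have $v\varphi(\delta_{j(n,i)})=r_i\delta_n$, and so $v\varphi u(\delta_n)=\delta_n$.
\end{proof}

\subsection{Decomposition}

In this subsection $R$ is a principal ideal domain. We begin with a single block.

\begin{proposition}\label{prop:oneblock}
A retract $M$ of $P$ is isomorphic to $P$ or to some $R^n$.
\end{proposition}
\begin{proof}
Let $e:P\to P$ be an idempotent with image $M$. Then $c(e)\subseteq c(e)^2$, so $c(e)$ is $0$ or $R$. In the first case $M$ is discrete, and $M(*)$ is spanned by the finitely many nonzero columns of $e$, so it is free of finite rank. In the second case $P$ is a retract of $M$, say $M\cong P\oplus M'$. Corollary~\ref{cor:absorb} then gives
\[
  M\cong P\oplus P\oplus M'\cong P\oplus M\cong P.\qedhere
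\]
\end{proof}

With countably many blocks, we look at the content beyond each finite set of blocks.

\begin{proposition}\label{prop:manyblocks}
A retract $M$ of $P^{(\omega)}$ is a direct sum of copies of $R$ and $P$.
\end{proposition}
\begin{proof}
Put $F=P^{(\omega)}$, and let $e:F\to F$ be an idempotent with image $M$. Let $\pi_n:F\to F$ kill the first $n$ blocks and fix the others, and write $c(\pi_ne)=(d_n)$. Given $n$, choose $m$ so that $e$ maps the first $n$ blocks into the first $m$. Then $\pi_me=\pi_me\pi_n$, and hence
\[
  \pi_me=\pi_me\,e=(\pi_me)(\pi_ne).
\]
It follows that $(d_m)\subseteq(d_md_n)$. So either some $d_m$ is zero, or every $d_n$ is a unit.

\emph{Case: $d_m=0$.} The module $\pi_m(M)$ is discrete by Lemma~\ref{lem:content}(ii). Its points form a submodule of the free module $F(*)$, so it is a direct sum of copies of $R$. In particular it is projective, and $M\cong\pi_m(M)\oplus M_0$ with $M_0=M\cap\ker\pi_m$. Now $M_0$ is a retract of $F$ contained in $\ker\pi_m=P^m$. It is therefore a retract of $P^m$, and hence of $P$. Proposition~\ref{prop:oneblock} applies to it.

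\emph{Case: every $d_n$ is a unit.} We construct $0=n_0<n_1<\cdots$ and maps $u_k:P\to M$ and $v_k:F\to P$. Given $n_k$, Lemma~\ref{lem:content}(iii) provides $u$ and $v$ with $v\pi_{n_k}eu=\id_P$. Put $u_k=eu$. Choose $n_{k+1}>n_k$ so that $u_k$ lands in the first $n_{k+1}$ blocks, and put $v_k=v(\pi_{n_k}-\pi_{n_{k+1}})$. Then
\[
  v_ku_k=\id_P,\qquad v_lu_k=0\quad\text{for }l>k.
\]
The $u_k$ assemble into a map $P^{(\omega)}\to M$. Each block of $F$ is killed by all but at most one $v_k$, so the $v_k$ assemble into a map $F\to P^{(\omega)}$. The composite preserves each finite initial sum of blocks and is unitriangular there, so it is invertible.

Thus $F$ is a retract of $M$, and $F\cong F\oplus F$ gives $M\cong M\oplus F$. On the other hand, writing $F=M\oplus M'$, we have
\[
  F\cong F^{(\omega)}\cong M^{(\omega)}\oplus M'^{(\omega)}\cong M\oplus F.
\]
So $M\cong F$.
\end{proof}

\begin{theorem}\label{thm:classification}
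Let $R$ be a principal ideal domain. Every projective light condensed $R$-module is isomorphic to exactly one of the following:
\begin{enumerate}
\item[(i)] $R^{(\lambda)}$, with $\lambda$ any cardinal;
\item[(ii)] $P^{(\mu)}$, with $\mu=1$ or $\mu$ infinite;
\item[(iii)] $P^{(\mu)}\oplus R^{(\lambda)}$, with $\mu=1$ or $\mu$ infinite, and with $\lambda$ infinite and $\lambda>\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:kaplansky} and Proposition~\ref{prop:manyblocks}, a projective has the form $M=R^{(\lambda)}\oplus P^{(\mu)}$. The isomorphisms $P\cong P\oplus P\cong R\oplus P$ bring it into one of the listed forms.

For uniqueness, a section of a direct sum lies in finitely many summands. So a sum of $\theta$ nonzero modules, each generated by one section, needs exactly $\theta$ sections to generate it when $\theta$ is infinite, and finitely many when $\theta$ is finite. Now $P/P^\delta\neq0$ and $M/M^\delta\cong(P/P^\delta)^{(\mu)}$, so $M$ determines the listed value of $\mu$. If $\mu=0$, then $\lambda$ is the rank of $M(*)$. Otherwise, the number of sections needed to generate $M$ distinguishes (ii) from (iii), and equals $\lambda$ in (iii).
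\end{proof}

\section{Internal Projectivity}\label{sec:internal}

We return to an arbitrary nonzero commutative ring $R$.

\subsection{Countable Generation}

Internal projectivity does not pass automatically to direct sums, since $\iHom$ turns them into products. Countable products of light epimorphisms are epimorphisms, because countably many light covers are refined by their fibre product. For $\omega_1$ covers there may be no common refinement, even linearly. Let $C=\{0,1\}^\NN$ be the Cantor set.

\begin{lemma}\label{lem:many}
There are surjections of light profinite sets $p_\alpha:C_\alpha\to C$, for $\alpha<\omega_1$, with the following property. If $q:T\to C$ is a surjection with $T$ light, then there are only countably many $\alpha$ for which some section $t\mapsto r[q(t)]$ with $r\neq0$ lifts to a section $T\to R[C_\alpha]$.
\end{lemma}
\begin{proof}
Order $C$ lexicographically. Choose $\omega_1$ distinct classes $X_\alpha\subseteq C$ of the relation of eventual equality, avoiding the eventually constant sequences. The $X_\alpha$ are countable, dense and pairwise disjoint, and each of their points is a limit of smaller points of $C$. Put
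\[
  C_\alpha=\{(y,\varepsilon)\in C\times\{0,1\}^{X_\alpha} : \varepsilon_x=0\text{ if }y<x,\text{ and }\varepsilon_x=1\text{ if }y>x\}.
\]
This is a closed subset, and it projects onto $C$.

Given $q$, use Zorn's lemma to replace $T$ by a minimal closed subset that maps onto $C$. Lifts restrict to this subset. By minimality, each nonempty open $W\subseteq T$ contains $q^{-1}O$ for a nonempty open $O\subseteq C$, namely $O=C\setminus q(T\setminus W)$.

Suppose that $h:T\to R[C_\alpha]$ lifts $t\mapsto r[q(t)]$. Choose $t_0$ with $k=\|h(t_0)\|$ maximal, and choose disjoint clopen sets $W_1,\ldots,W_k$, one around each atom of $h(t_0)$. On a clopen neighbourhood $T_0$ of $t_0$ we have $h(t)(W_i)\neq0$ for all $i$. By maximality, $h(t)$ then has exactly one atom $\sigma_i(t)$ in each $W_i$, and no others. Each $\sigma_i:T_0\to W_i$ is continuous, because for clopen $U\subseteq W_i$ we have $\sigma_i(t)\in U$ exactly when $h(t)(U)\neq0$.

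Since $r\neq0$, some atom of $h(t)$ lies over $q(t)$. So the finitely many closed sets $\{t:p_\alpha\sigma_i(t)=q(t)\}$ cover $T_0$, and one of them contains a nonempty clopen set $W$. We obtain a continuous map $\sigma:W\to C_\alpha$ with $p_\alpha\sigma=q|_W$.

Choose a nonempty open $O$ with $q^{-1}O\subseteq W$, and a point $x\in X_\alpha\cap O$. Let $L_\alpha\subseteq W$ be the clopen set on which the coordinate $\varepsilon_x$ of $\sigma$ is $0$. The closed set $q(L_\alpha)$ contains no point above $x$, and it contains every point of $O$ below $x$. Hence $x=\max q(L_\alpha)$. As the $X_\alpha$ are disjoint, $L_\alpha$ determines $\alpha$. But $T$ has only countably many clopen subsets.
\end{proof}

We call a module \emph{countably generated} if it is generated by countably many sections.

\begin{theorem}\label{thm:internal}
For a light condensed $R$-module $M$, the following are equivalent:
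\begin{enumerate}
\item[(i)] $M$ is internally projective;
\item[(ii)] $M$ is projective and countably generated;
\item[(iii)] $M$ is a retract of $P^{(\omega)}$.
\end{enumerate}
If $R$ is a principal ideal domain, these modules are $R^n$, $R^{(\omega)}$, $P$, $P\oplus R^{(\omega)}$ and $P^{(\omega)}$.
\end{theorem}
\begin{proof}
A countably generated submodule of a direct sum lies in countably many summands, so (ii) and (iii) are equivalent by Theorem~\ref{thm:generation}. The functor $\iHom(P^{(\omega)},-)=\prod_\omega\iHom(P,-)$ preserves epimorphisms, so (iii) implies (i).

Assume (i). By Corollary~\ref{cor:kaplansky}, $M$ is a direct sum of nonzero retracts $M_\alpha$ of $P^{(\omega)}$. For (iii), it suffices to show that there are only countably many. If not, we may pass to a retract and assume that $M=\bigoplus_{\alpha<\omega_1}M_\alpha$. Sections of $P^{(\omega)}$ are determined by their values at points, so $M_\alpha$ has a nonzero point $m_\alpha$. A suitable coordinate gives a map $\ell_\alpha:M_\alpha\to R$ with $r_\alpha=\ell_\alpha(m_\alpha)\neq0$. Consider the map and the epimorphism
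\[
  M\otimes R[C]\xrightarrow{\ \bigoplus\ell_\alpha\otimes\id\ }\bigoplus_{\alpha<\omega_1}R[C]\longleftarrow\bigoplus_{\alpha<\omega_1}R[C_\alpha].
\]
By (i), the first lifts along the second after restriction along some surjection $q:T\to C$. Evaluate the lift at $m_\alpha$ and project to the summand $R[C_\alpha]$. This gives a lift of $t\mapsto r_\alpha[q(t)]$ for every $\alpha<\omega_1$, contrary to Lemma~\ref{lem:many}.

The final list consists of the countably generated modules in Theorem~\ref{thm:classification}.
\end{proof}

\subsection{Larger Cutoffs}

When $\kappa>\omega_1$, we may form separating covers with $\Lambda=\omega_1$. Fix infinite sets $A_\alpha\subseteq\NN$, for $\alpha<\omega_1$, with pairwise finite intersections. For example, identify $\NN$ with the binary tree and take $\omega_1$ branches.

\begin{theorem}\label{thm:cutoff}
Let $\kappa>\omega_1$. Every internally projective $\kappa$-condensed $R$-module is the constant sheaf on a projective $R$-module.
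\end{theorem}
\begin{proof}
Such a module $M$ is a retract of a sum of modules $R[K_i]$, so $M(*)$ is projective. Suppose that $M$ has a section $f:S\to M$ that is not locally constant. Take $a$ and $b$ as in Lemma~\ref{lem:reduce}. Then $g=af:S\to R[K]$ is not locally constant either, since $bg=f$. So it has witnesses $(s_n,V_n)$.

Let $p:Z\to K\times\Ninf$ be the separating cover given by the clopen sets $V_n\times\{n\}$ and the family $(A_\alpha)_{\alpha<\omega_1}$. The map
\[
  a\otimes\id:M\otimes R[\Ninf]\to R[K\times\Ninf]
\]
lifts to $R[Z]$ after restriction along some surjection $q:T\to\Ninf$. Composing with $f$ gives a section $h:S\times T\to R[Z]$ with
\[
  p_*h(s,t)=g(s)\otimes[q(t)].
\]
Choose $t_m\in q^{-1}(m)$ for each $m\in\NN$, and apply Lemma~\ref{lem:cover}(ii) to the measures $h(s_n,t_m)$. We obtain an $\alpha$ such that
\[
  h(s_n,t_m)(U_\alpha)=g(s_n)(V_m)\qquad\text{for all }n\in\NN\text{ and }m\in A_\alpha.
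\]
The function $(s,t)\mapsto h(s,t)(U_\alpha)$ is locally constant, so it factors through a product of finite quotients of $S$ and $T$. Hence there is an infinite $B\subseteq A_\alpha$ such that the function $s\mapsto h(s,t_m)(U_\alpha)$ is the same for all $m\in B$. Fix $n\in B$. Then
\[
  g(s_n)(V_m)=g(s_n)(V_n)\neq0\qquad\text{for all }m\in B.
\]
So $g(s_n)$ has infinitely many atoms, which is impossible.
\end{proof}

If $\kappa$ is a strong limit cardinal, products are exact \cite[Lecture II]{Sch19}. In that case every $R^{(\lambda)}$ is internally projective, and the converse of the theorem holds as well.

\section{Applications}\label{sec:applications}

We close with some consequences. All but the last concern light modules.

\paragraph{Free Modules.}
For a light profinite set $S$, the following are equivalent: $S$ has finite rank; $R[S]$ is projective; $R[S]$ is a quotient of a projective. In particular, light condensed $R$-modules never have enough projectives.

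The first condition implies the second by Corollary~\ref{cor:absorb}, and the second implies the third. Assume the third. The tautological section of $R[S]$ lifts to the projective over some surjection $S'\to S$. By Theorem~\ref{thm:generation}, the lift factors through a surjection $S'\to Y$ with $Y$ of finite rank. Since $s\mapsto[s]$ is injective, $S'\to S$ factors through a continuous surjection $w:Y\to S$. The argument that ends the proof of Proposition~\ref{prop:liftable} gives $S^{(m)}\subseteq w(Y^{(m)})$, so $S$ has finite rank.

\paragraph{Topological Groups.}
Let $R=\ZZ$, and let $A$ be a Hausdorff topological abelian group. Its associated light condensed group is a quotient of a projective exactly when every compact metrisable subspace of $A$ has finite rank.

Indeed, each such subspace is the image of a section, so necessity follows as in the previous paragraph. Conversely, under this condition the image $Y$ of any section is a countable compact metrisable space of finite rank, and the section factors through the projective $\ZZ[Y]$. Thus none of $\mathbb{R}$, $\mathbb{R}/\ZZ$, $\ZZ_p$ and $\prod_\NN\ZZ$ is a quotient of a projective.

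\paragraph{Products.}
The exactness of countable products is sharp, with no hypothesis on the size of the continuum. The product of epimorphisms
\[
  \prod_{\alpha<\omega_1}R[C_\alpha]\longrightarrow\prod_{\alpha<\omega_1}R[C]
\]
is not an epimorphism. By Lemma~\ref{lem:many}, the section over $C$ whose components are all tautological does not lift over any cover.

\paragraph{Tiny Objects.}
Borrowing the term that \cite{Yet87} uses for cartesian exponentials, call $M$ \emph{tiny} if $\iHom(M,-)$ has a right adjoint. The tiny modules are exactly the retracts of $P$. Over a principal ideal domain, they are therefore $P$ and the modules $R^n$.

To see this, note that $\iHom(P,N)(T)$ is naturally a retract of $N(\Ninf\times T)$. So $\iHom(P,-)$ preserves direct sums, and being exact, it preserves all colimits. The same holds for retracts of $P$, and the adjoint functor theorem for Grothendieck categories applies. Conversely, if $M$ is tiny then $\Hom(M,-)=\iHom(M,-)(*)$ preserves epimorphisms and direct sums. By Theorem~\ref{thm:generation}, $M$ is a retract of a sum of copies of $P$, and its inclusion factors through a finite subsum.

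\paragraph{An Independence Result.}
Recall that the splitting number $\mathfrak{s}$ is the least size of a family of subsets of $\NN$ such that each infinite subset of $\NN$ is divided into two infinite parts by some member. We show that if $\omega_1<\kappa\leq\mathfrak{s}$, then every projective $\kappa$-condensed module is discrete.

Otherwise, Lemmas~\ref{lem:reduce} and~\ref{lem:witness} give a liftable section $g:S\to R[K]$ with witnesses $(s_n,V_n)$. As $S$ has fewer than $\mathfrak{s}$ clopen sets, some subsequence of $(s_n)$ is eventually inside or eventually outside each of them. So we may assume that $s_n\to s$. Discarding finitely many terms, we may assume that $g(s)(V_m)=0$ for all $m$. The matrix $g(s_n)(V_m)$ then has finitely many nonzero entries in each row and each column, so on a further subsequence it is diagonal.

Lift $g$ to a section $h$ over the separating cover given by the $V_n$ and $(A_\alpha)_{\alpha<\omega_1}$. By Lemma~\ref{lem:cover}(ii), there is an $\alpha$ with
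\[
  h(s)(U_\alpha)=0,\qquad h(s_n)(U_\alpha)=g(s_n)(V_n)\neq0\quad\text{for all }n\in A_\alpha.
\]
This contradicts $s_n\to s$.

On the other hand, if $\kappa>2^{\aleph_0}$ then $\beta\NN$ lies in the site. Every surjection onto it splits, so $R[\beta\NN]$ is projective and not discrete. Hence a non-discrete projective $\omega_2$-condensed abelian group exists under the continuum hypothesis. None exists under Martin's axiom with $2^{\aleph_0}\geq\omega_2$, since Martin's axiom implies $\mathfrak{s}=2^{\aleph_0}$ \cite{Bla10}. Its existence is therefore independent of ZFC.

\appendix

\section{Proofs}\label{sec:proofs}

We give the three arguments postponed from Section~\ref{sec:covers}.

\begin{proof}[Proof of Lemma~\ref{lem:sections}]
We may assume that $K$ is nonempty. Let $F(T)$ be the module of functions satisfying (a) and (b). This is a sheaf, because covers are finite and surjections of compact Hausdorff spaces are quotient maps. Let $G(T)$ be the free $R$-module on the continuous maps $T\to K$, so that $R[K]$ is the sheafification of $G$. Pointwise evaluation gives a map $G\to F$, natural in $K$. We show that it is locally injective and locally surjective.

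Suppose that $\sum_{i=1}^nr_i[f_i]\in G(T)$ evaluates to zero. Consider the partitions of $\{1,\ldots,n\}$ in which the $r_i$ sum to zero on each part. For each such partition, take the closed subset of $T$ on which $f_i=f_j$ whenever $i$ and $j$ are in the same part. These finitely many subsets cover $T$, and the element restricts to zero in $G$ on each of them.

Now let $g\in F(T)$. Suppose that $\|g(t)\|\leq n$ for all $t$, and that the coefficients lie in a finite set $B$ containing $0$. For $b\in B^n$ put
\[
  T_b=\Big\{(t,x_1,\ldots,x_n)\in T\times K^n : g(t)=\sum_ib_i[x_i]\Big\}.
\]
The equation can be tested on clopen subsets of $K$, so $T_b$ is closed by (b). The finitely many maps $T_b\to T$ are jointly surjective, and the restriction of $g$ to $T_b$ comes from $G(T_b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
If $T$ is light, let $A$ be the set of terms of a sequence that converges to $t$ and on which $g\neq g(t)$. Otherwise let $A=T$. Let $X$ be the set of all atoms of the measures $g(a)$ with $a\in A\cup\{t\}$.

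Suppose that $X$ is finite. Choose, for each $x\in X$, a clopen set that meets $X$ only in $x$. Applying (b) to these sets shows that $g(a)=g(t)$ for all $a\in A$ near $t$, which is false. So $X$ is infinite.

We choose $t_n\in A$ and $V_n$ recursively, along with clopen sets $K=W_0\supseteq W_1\supseteq\cdots$ that each contain infinitely many points of $X$. Given $W_n$, pick two points of $X\cap W_n$ that are not atoms of $g(t),g(t_0),\ldots,g(t_{n-1})$. Divide $W_n$ into two clopen parts that separate them. One part contains infinitely many points of $X$, and we call it $W_{n+1}$. The other contains one of the two chosen points, say $x$. It is an atom of $g(t_n)$ for some $t_n\in A$, necessarily different from the earlier choices. Let $V_n\subseteq W_n\setminus W_{n+1}$ be a clopen neighbourhood of $x$ containing no other atom of $g(t_n)$.

The $V_n$ are pairwise disjoint, and $g(t_n)(V_n)\neq0$. In the light case, any sequence of distinct points of $A$ converges to $t$.
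\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The points of $Y\setminus Z$ are isolated in $Y$, so there are countably many of them, and $Z$ is nonempty by compactness. Let $w:Y\to\Ninf$ send $Z$ to $\infty$ and send $Y\setminus Z$ bijectively to $\NN$. This is a continuous surjection, so the composite $R[Y]\to R[\Ninf]\to P$ is an epimorphism. By Lemma~\ref{lem:sections}, its kernel consists of the sections with no atoms outside $Z$. Every clopen subset of $Z$ is the trace of a clopen subset of $Y$, so these are exactly the sections of $R[Z]$.
\end{proof}

\end{document}
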